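\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\title{Characterization of monotone and of sparse hereditary graph classes with bounded domination-to-2-independence ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy, Dvořák, Michel, and Mikšaník determined the monotone graph classes of bounded average degree in which the domination number is at most linear in the 2-independence number. We prove that their characterization holds for all monotone classes, with polynomial bounds. We also give a characterization for hereditary classes of bounded average degree, and we show that it fails for hereditary classes without $K_{4,4}$ subgraphs.
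\end{abstract}

\section{Introduction}

The \emph{domination number} $\gamma(G)$ is the smallest number of closed neighborhoods that cover the vertex set of a graph $G$. The \emph{$2$-independence number} $\alpha_2(G)$ is the largest number of vertices with pairwise disjoint closed neighborhoods. These covering and packing problems have dual linear relaxations. Writing $\gamma^\star(G)$ for their common optimum, we have
$$\alpha_2(G)\le\gamma^\star(G)\le\gamma(G).$$
The \emph{domination-to-2-independence ratio} of a graph class is the supremum of $\gamma(G)/\alpha_2(G)$ over its members. When it is finite, a single linear program approximates both parameters within a constant factor.

\begin{problem}[\cite{bdmm}]\label{prob}
Determine the graph classes whose domination-to-2-independence ratio is bounded.
\end{problem}

Examples of such classes include:
\begin{itemize}
\item Proper minor-closed classes~\cite{bm}.
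\item Classes of bounded weak $2$-coloring number~\cite{dv13}.
\item Classes of bounded twin-width, $2$-degenerate graphs, and unit disk graphs~\cite{bcgy}.
\end{itemize}
See~\cite{cvb,dg} for recent bounds for particular classes. The ratio is unbounded for $3$-degenerate graphs~\cite{dv13} and for split graphs~\cite{bcgy}.

The most general answer to Problem~\ref{prob} that we know of is due to Bonamy, Dvořák, Michel, and Mikšaník~\cite{bdmm}. We describe their obstruction together with a variant of it. A \emph{multicascade} is a graph $H$ with a partition $(B,E,D)$ of its vertex set, where $B\ne\emptyset$, such that
\begin{itemize}
\item every edge has exactly one end in $E$, and
\item every vertex of $E$ has exactly two neighbors in $B$ and at least one in $D$.
\end{itemize}
If each vertex of $E$ has exactly one neighbor in $D$, we get a \emph{cascade} in the sense of~\cite{bdmm}. The \emph{foundation} is the graph $F$ on $B$ whose edges are the pairs with a common neighbor, and the \emph{slope} is $|B|/\max(\alpha(F),|D|)$. The following was noted for cascades in~\cite{bdmm}, and the same proof applies.

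\begin{observation}\label{obs-casc}
A multicascade $H$ of slope $s$ satisfies $\gamma(H)\ge\frac s4\alpha_2(H)$.
\end{observation}
\begin{proof}
No vertex dominates three vertices of $B$, so $\gamma(H)\ge |B|/2$. A $2$-independent set has at most $\alpha(F)$ vertices in $B$ and at most $|D|$ elsewhere, so $\alpha_2(H)\le 2|B|/s$.
\end{proof}

A class is \emph{monotone} if it is closed under subgraphs, and \emph{hereditary} if it is closed under induced subgraphs. The main theorem of~\cite{bdmm} says that a monotone class \emph{of bounded average degree} has bounded ratio if and only if the cascades in it have bounded slope. For average degree at most $d$ and slope at most $\sigma$, their proof bounds the ratio by $O(d^{11}\sigma^{12}\log^2(2\sigma))$. They leave open the case of classes of unbounded average degree and the case of hereditary classes.

Our main result removes the assumption on the degree. Let $\sigma(G)\ge1$ be the largest slope of a cascade that is a subgraph of $G$.

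\begin{theorem}\label{thm-main}
Every graph $G$ with $\sigma(G)=\sigma$ and $\alpha_2(G)=k$ satisfies
$$\gamma(G)=O\bigl(\sigma^4\log^3(2\sigma)\cdot k\bigr)\qquad\text{and}\qquad\gamma(G)=O\bigl(\sigma^3k\log^3(2\sigma k)\bigr),$$
where the implicit constants are absolute.
\end{theorem}

The first bound and Observation~\ref{obs-casc} settle Problem~\ref{prob} for all monotone classes.

\begin{corollary}\label{cor-mon}
A monotone graph class has bounded domination-to-2-independence ratio if and only if the cascades in it have bounded slope.
\end{corollary}

This gives new positive cases. Dvořák, Ossona de Mendez, and Wu~\cite{dow} constructed graphs of arbitrarily large average degree in which every graph $F$ whose $1$-subdivision occurs as a subgraph has $\alpha(F)\ge|V(F)|/18$. These graphs have $\sigma\le18$. Hence their subgraphs form a monotone class with unbounded average degree and bounded ratio.

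The second bound of Theorem~\ref{thm-main} is optimal up to the logarithmic factor.

\begin{theorem}\label{thm-cubic}
For every prime $q$, there is a graph $G$ with $\sigma(G)\le 9q+7$, $\alpha_2(G)\le4$, and $\gamma(G)\ge q^3/2$.
\end{theorem}

Taking disjoint copies of a graph at most doubles $\sigma$, so we also get examples with $\gamma=\Omega(\sigma^3k)$ and $k$ arbitrarily large.

Next, we settle Problem~\ref{prob} for sparse hereditary classes.

\begin{theorem}\label{thm-her}
A hereditary graph class of bounded average degree has bounded domination-to-2-independence ratio if and only if the multicascades in it have bounded slope.
\end{theorem}

Here cascades alone would not suffice, even for $4$-degenerate graphs (Observation~\ref{obs-multi}). It is natural to hope for a common generalization of Corollary~\ref{cor-mon} and Theorem~\ref{thm-her} to hereditary classes that exclude a complete bipartite subgraph. We show that this is false.

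\begin{theorem}\label{thm-counter}
There is a hereditary class of graphs without $K_{4,4}$ subgraphs in which the multicascades have bounded slope, but which contains graphs $G$ with $\alpha_2(G)=1$ and $\gamma(G)$ arbitrarily large.
\end{theorem}

Thus a solution of Problem~\ref{prob} for all hereditary classes needs further obstructions, and we do not have one. We also do not determine the best exponent of $\sigma$ in a bound that is exactly linear in $\alpha_2$. By Theorems~\ref{thm-main} and~\ref{thm-cubic}, it lies between $3$ and $4$.

After some preliminaries, we prove Theorem~\ref{thm-main} in Section~\ref{sec-main} and Theorem~\ref{thm-her} in Section~\ref{sec-her}. The constructions are in Section~\ref{sec-ex}.

\section{Preliminaries}

Logarithms are natural, and $x(S)$ stands for $\sum_{v\in S}x(v)$. We use Turán's theorem in the following form.

\begin{lemma}\label{lem-turan}
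A graph with at least $n>0$ vertices and at most $h$ edges has an independent set of size at least $n^2/(n+2h)$.
\end{lemma}

Let $G$ be a graph with vertex set $V$, and let $U\subseteq V$. We write $\gamma(U)$ for the minimum size of a set $D\subseteq V$ with $U\subseteq N[D]$. A function $x:V\to\mathbb R_{\ge0}$ \emph{fractionally dominates} $U$ if $x(N[u])\ge1$ for all $u\in U$, and $\gamma^\star(U)$ is the minimum of $x(V)$ over such functions.

For $\lambda>0$, a \emph{$\lambda$-sample} of $x$ is a random set containing each vertex $v$ independently with probability $1-\ee^{-\lambda x(v)}$. Its expected size is at most $\lambda x(V)$, and it misses a given set $Q$ with probability $\ee^{-\lambda x(Q)}$. Adding the undominated vertices of $U$ to the sample gives the standard bound
\begin{equation}\label{eq-round}
\gamma(U)\le\lambda\gamma^\star(U)+\ee^{-\lambda}|U|.
\end{equation}

A set is \emph{$m$-nearly $2$-independent} if it has at most $m$ vertices in each closed neighborhood. As a fractional version, let $\nu_m(U)$ be the maximum of $y(U)$ over all $y:V\to[0,1]$ that vanish outside $U$ and satisfy $y(N[v])\le m$ for every $v\in V$.

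\begin{lemma}\label{lem-dual}
For every $U\subseteq V$ and $m>0$, there is $X\subseteq U$ with $|X|\le2\nu_m(U)$ and $\gamma^\star(U\setminus X)\le2\nu_m(U)/m$.
\end{lemma}
\begin{proof}
By duality, there are non-negative functions $x$ on $V$ and $z$ on $U$ such that $m\,x(V)+z(U)=\nu_m(U)$ and $x(N[u])+z(u)\ge1$ for all $u\in U$. Let $X=\{u:z(u)\ge1/2\}$. Then $2x$ fractionally dominates $U\setminus X$.
\end{proof}

The next lemma is a form of the random choice of pairs used in~\cite{bdmm,dow}.

\begin{lemma}\label{lem-pairs}
Let $(S_e)_{e\in E}$ be subsets of an $n$-element set, each of size at most $m$, where $m\ge2$. Let $1\le a\le n$ be an integer. One can choose a pair in each $S_e$ of size at least two so that every $a$-element set $A$ containing no chosen pair satisfies
$$\sum_{e\in E}\binom{|S_e\cap A|}{2}\le m^2a\log(\ee n/a).$$
\end{lemma}
\begin{proof}
Choose the pairs uniformly and independently. A set $A$ violating the inequality contains no chosen pair with probability at most
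$$\exp\Bigl(-\sum_e\tbinom{|S_e\cap A|}2\big/\tbinom m2\Bigr)<(\ee n/a)^{-a}.$$
There are at most $(\ee n/a)^a$ such sets.
\end{proof}

\section{Graphs of any density without steep cascades}\label{sec-main}

Throughout this section, $G$ is a graph with vertex set $V$, and $s$ is an integer larger than $\sigma(G)$ and larger than a sufficiently large absolute constant. Let
$$L=\lceil10^4s\log s\rceil.$$
As in~\cite{bdmm}, we look for a cascade whose foundation lies in a largest $m$-nearly $2$-independent set. The properties of such sets needed in~\cite{bdmm} come from an orientation of bounded outdegree (see also~\cite{dv19}). We derive them from the absence of steep cascades instead.

A \emph{subdivision} $(B,E)$ consists of disjoint sets $B,E\subseteq V$ with $B\neq\emptyset$, and a choice, for each $e\in E$, of two distinct neighbors in $B$, called the \emph{ends} of $e$. It represents a multigraph on $B$, whose independence number we denote by $\alpha(B,E)$.

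\begin{observation}\label{obs-sub}
Every subdivision satisfies $|B|\le2s\bigl(\alpha(B,E)+\gamma(E)\bigr)$.
\end{observation}
\begin{proof}
Let $D$ be a smallest set dominating $E$, and let $h=\alpha(B,E)+|D|$. Let $E'$ consist of the vertices of $E\setminus D$ with no end in $D$. Keeping one edge to $D$ at each vertex of $E'$, we obtain a cascade on $(B\setminus D,E',D)$. Its foundation has independence number at most $\alpha(B,E)+|D\cap E|\le h$. Hence $|B|-h\le|B\setminus D|\le sh$.
\end{proof}

The following lemma replaces the orientation.

\begin{lemma}\label{lem-heavy}
Every set $S\subseteq V$ has a subset $Z$ with $|Z|\le|S|/100$ such that at most $L^3|S|$ vertices $v$ satisfy $|N[v]\cap(S\setminus Z)|\ge L$.
\end{lemma}
\begin{proof}
Choose a maximal set $E\subseteq V\setminus S$ together with $L$-element sets $S_e\subseteq N(e)\cap S$ for $e\in E$, so that each vertex lies in at most $L^3$ of the sets $S_e$. Then $|E|\le L^2|S|$. Let $Z$ consist of the vertices lying in exactly $L^3$ of them. By maximality, a vertex outside $S\cup E$ has fewer than $L$ neighbors in $S\setminus Z$. It remains to bound $|Z|$.

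Suppose that $|Z|>|S|/100$, and let $a=\lceil|Z|/(4s)\rceil$. Every $a$-element set $A\subseteq Z$ satisfies
$$\sum_{e\in E}\binom{|S_e\cap A|}2\ge\sum_{e\in E}(|S_e\cap A|-1)\ge L^3a-400sL^2a>L^2a\log(4\ee s).$$
Thus Lemma~\ref{lem-pairs}, applied to the sets $S_e\cap Z$, gives a subdivision $(Z,E')$ with $E'\subseteq E$ and $\alpha(Z,E')\le a-1<|Z|/(4s)$. Weight $1/L$ on each vertex of $S$ fractionally dominates $E$. By~\eqref{eq-round} with $\lambda=3\log L$,
$$\gamma(E')\le\frac{(3\log L+1)|S|}{L}\le\frac{700\log s}{L}|Z|<\frac{|Z|}{4s}.$$
This contradicts Observation~\ref{obs-sub}.
\end{proof}

For each $S$, fix such a subset $Z(S)$, and call $v$ \emph{heavy for $S$} if $N[v]$ contains at least $L$ vertices of $S\setminus Z(S)$. We first use the lemma to bound the integrality gap. Like the rounding of Bansal and Umboh~\cite{bu} for sparse graphs, the argument starts by taking the vertices of large weight.

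\begin{lemma}\label{lem-gap}
Every $U\subseteq V$ satisfies $\gamma(U)\le10L\gamma^\star(U)$.
\end{lemma}
\begin{proof}
We use induction on $|U|$, the empty set being trivial. Let $x$ fractionally dominate $U$ with $x(V)=w=\gamma^\star(U)>0$. Let $D=\{v:4Lx(v)\ge1\}$ and $U_1=U\setminus N[D]$. Note that $|D|\le4Lw$. Let $M=L^5$, and let $y$ attain $\nu_M(U_1)$.

Let $S$ contain each $v\notin D$ independently with probability $4Lx(v)$, and let $U_S=\{u\in U_1:|N[u]\cap S|\ge2L\}$. For $u\in U_1$, the variable $|N[u]\cap S|$ has mean at least $4L$ and variance at most its mean. By Chebyshev's inequality, $u\in U_S$ with probability at least $1/2$.

Each $u\in U_S$ is heavy for $S$ or satisfies $|N[u]\cap Z(S)|\ge L$. Since $y\le1$ and $\sum_u y(u)|N[u]\cap Z(S)|\le M|Z(S)|$, we get
$$y(U_S)\le L^3|S|+\frac{M|S|}{100L}.$$
Taking expectations gives $\nu_M(U_1)/2\le(4L^4+M/25)w$, and so $\nu_M(U_1)\le Mw/4$.

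By Lemma~\ref{lem-dual}, there is $X\subseteq U_1$ with $|X|\le Mw/2$ and $\gamma^\star(U_1\setminus X)\le w/2$. In particular, $U_1\setminus X\ne U$. By~\eqref{eq-round} with $\lambda=\log M$, we have $\gamma(X)\le Lw$. The induction hypothesis now gives
$$\gamma(U)\le|D|+\gamma(X)+\gamma(U_1\setminus X)\le4Lw+Lw+5Lw.\qedhere$$
\end{proof}

Next, we round fractional packings. There are too many neighborhoods for a union bound, so we combine Lemma~\ref{lem-heavy} with the double sampling trick known from the theory of $\varepsilon$-nets~\cite{hw}.

\begin{lemma}\label{lem-pack}
Let $m\ge8L$ be an integer, and let $b$ be the largest size of an $m$-nearly $2$-independent set in $G$. There is $X\subseteq V$ with $|X|\le200b$ and $\gamma^\star(V\setminus X)\le2\cdot10^4b/m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-dual}, it suffices to prove that $\nu_{m/100}(V)<100b$. Otherwise, there is $y:V\to[0,1]$ with $y(V)=100b$ and $y(N[v])\le m/100$ for all $v$. Let $B$ contain each $v$ independently with probability $y(v)$, and split $B$ into $B_1$ and $B_2$ by independent fair coin tosses. Let $\xi_v=|N[v]\cap B_2|$. Let $\Phi$ be the sum of $\xi_v$ over all $v$ that are heavy for $B_1$ and satisfy $\xi_v\ge m/4$. We estimate $\Ex\Phi$ in two ways.

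Given $B_1$, each other vertex $u$ lies in $B_2$ independently with probability $y(u)/(2-y(u))\le y(u)$. Hence $\Ex[\ee^{\xi_v}\mid B_1]\le\ee^{m/50}$. If $\xi_v\ge m/4$, then $\xi_v\le\ee^{\xi_v/2}\le\ee^{\xi_v-m/8}$. At most $L^3|B_1|$ vertices are heavy for $B_1$, so
$$\Ex\Phi\le L^3\cdot50b\cdot\ee^{-m/10}<b.$$

On the other hand, Chebyshev's inequality shows that $50b\le|B|\le150b$ with probability at least $24/25$. Condition on such a set $B$. Take a maximal family of disjoint $m$-element sets $S_1,\dots,S_q\subseteq B$ such that each $S_i$ is contained in some closed neighborhood $N[v_i]$. The rest of $B$ is $m$-nearly $2$-independent, and so $qm\ge49b$.

Call $S_i$ \emph{balanced} if it has at least $m/4$ vertices in each of $B_1$ and $B_2$. This fails with probability at most $4/m$. Hence, with probability at least $1-8/m$, at least $q/2$ of the sets are balanced. Suppose that this happens. Since $|Z(B_1)|\le3b/2$, at most $12b/m\le q/4$ of the sets have $m/8$ or more vertices in $Z(B_1)$. For each of the at least $q/4$ remaining balanced sets $S_i$, the vertex $v_i$ is heavy for $B_1$ and $\xi_{v_i}\ge m/4$. The sets $S_i$ are disjoint, so $\Phi\ge qm/16>3b$ even if some of the $v_i$ coincide. Therefore $\Ex\Phi>b$, a contradiction.
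\end{proof}

Observation~\ref{obs-sub} and Lemma~\ref{lem-gap} already give $|B|=O(s\,\alpha(B,E)+sL\gamma^\star(E))$. We get a better final bound by moving a factor $s$ from the second term to the first.

\begin{lemma}\label{lem-fracsub}
Every subdivision satisfies $|B|\le\max\bigl(16s^2\alpha(B,E),\,L\gamma^\star(E)\bigr)$.
\end{lemma}
\begin{proof}
Let $n=|B|$. We may assume that $n\ge s^2$ and that $E$ is fractionally dominated by a function $x$ with $x(V)<n/L$. Let $t=\lceil n/s^4\rceil$. For $J\subseteq B$, let $E_J$ consist of the vertices of $E$ with both ends in $J$. Call $J$ \emph{rich} if $|J|\le2t$ and $x(N[E_J])\ge t/2$. There are at most $(\ee n/(2t))^{2t}\le s^{10t}$ rich sets.

Let $D$ be a $(30\log s)$-sample of $x$. For a rich set $J$, it misses $N[E_J]$ with probability at most $s^{-15t}$. Moreover, $\Ex|D|\le n/(300s)$. So we can fix $D$ with $|D|\le n/(4s)$ that dominates some vertex of $E_J$ for every rich $J$. Observation~\ref{obs-sub}, applied to $(B,E\cap N[D])$, gives a set $I\subseteq B$ with $|I|\ge n/(4s)$ and $E_I\cap N[D]=\emptyset$. In particular, $I$ has no rich subset.

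Choose $e_1,\dots,e_h\in E_I$ one at a time, for as long as possible, so that
$$x\bigl(N[e_i]\setminus N[\{e_1,\dots,e_{i-1}\}]\bigr)\ge1/2.$$
Let $Q=N[\{e_1,\dots,e_h\}]$. We have $h<t$, as otherwise the ends of $e_1,\dots,e_t$ would form a rich set. For the same reason, $x(Q)<t/2$. By maximality, $x(N[e]\cap Q)>1/2$ for every $e\in E_I$. Thus $\gamma^\star(E_I)<t$, and $E_I$ is empty if $t=1$. It follows that $\gamma^\star(E_I)\le2n/s^4$, and by Lemma~\ref{lem-gap},
$$\gamma(E_I)\le\frac{20Ln}{s^4}\le\frac{n}{16s^2}\le\frac{|I|}{4s}.$$
Now Observation~\ref{obs-sub}, applied to $(I,E_I)$, gives $|I|\le4s\,\alpha(B,E)$. Hence $n\le16s^2\alpha(B,E)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take the smallest admissible $s$, so that $s=O(\sigma)$, and write $\gamma=\gamma(G)$. Let $m\ge10^5L$ be an integer to be specified. Let $B$ be a largest $m$-nearly $2$-independent set, let $b=|B|$, and let $X$ be given by Lemma~\ref{lem-pack}. By Lemma~\ref{lem-gap},
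$$\gamma\le|X|+10L\gamma^\star(V\setminus X)\le202b.$$
Let $R$ be the graph on $B$ in which two vertices are adjacent if both lie in $N[w]$ for some $w\in B\cup X$. It has at most $201b\binom m2$ edges. Hence the set $B_0$ of its vertices of degree at most $402m^2$ has size $n\ge b/2\ge\gamma/404$.

Let $a$ be an integer with $n/(16s^2)\le a\le n$, also to be specified. Apply Lemma~\ref{lem-pairs} to the sets $N(e)\cap B_0$ for $e\in V\setminus(B\cup X)$. If a pair is chosen several times, keep only one vertex $e$ for it. We obtain a subdivision $(B_0,E)$ with
$$|E|\le n^2\qquad\text{and}\qquad\gamma^\star(E)\le4\cdot10^4n/m.$$

Suppose that $\alpha(B_0,E)\ge a$, and let $A\subseteq B_0$ be an $a$-element set containing no chosen pair. Two vertices of $A$ at distance at most two in $G$ are adjacent in $R$ or have a common neighbor outside $B\cup X$. So there are at most $201m^2a+m^2a\log(\ee n/a)=O(m^2a\log s)$ such pairs. By Lemma~\ref{lem-turan},
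\begin{equation}\label{eq-final}
a=O(km^2\log s).
\end{equation}

For the first bound, take $m=10^5L$ and $a=\lceil n/(16s^2)\rceil$. Then $L\gamma^\star(E)<n$, so $\alpha(B_0,E)\ge a$ by Lemma~\ref{lem-fracsub}. Hence~\eqref{eq-final} gives $\gamma=O(ks^4\log^3s)$.

For the second bound, take $m=10^5\lceil10^4s\log(s\gamma)\rceil$ and $a=\lceil n/(4s)\rceil$. Since $\gamma$ closed neighborhoods cover $B$, we have $n\le m\gamma$. Thus $\lambda=\log(8sn)$ is at most $4\log(s\gamma)$, and~\eqref{eq-round} gives
$$\gamma(E)\le\frac{4\cdot10^4\lambda n}{m}+\frac n{8s}\le\frac n{4s}.$$
By Observation~\ref{obs-sub}, $\alpha(B_0,E)\ge a$. Hence~\eqref{eq-final} gives $\gamma=O(ks^3\log^3(s\gamma))$. Finally, $\log(s\gamma)=O(\log(sk))$ by the first bound.
\end{proof}

\section{Sparse graphs without steep induced multicascades}\label{sec-her}

The difficulty with induced subgraphs pointed out in~\cite{bdmm} lies in the edges between $B$ and $D$, so we deal with these first. For disjoint sets $B,E$ of vertices of a graph $G$, let $F(B,E)$ be the graph on $B$ whose edges are the pairs with a common neighbor in $E$. A \emph{$(c,j)$-frame} in $G$ is a triple $(B,E,D)$ of disjoint vertex sets, with $B\neq\emptyset$, such that
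\begin{itemize}
\item $G$ has no edge between $B$ and $D$,
\item each vertex of $E$ has a neighbor in $D$ and at most $j$ neighbors in $B$, and
\item both $|D|$ and $\alpha(F(B,E))$ are at most $|B|/c$.
\end{itemize}

We use one lemma both to find a frame and to decrease $j$. Its setting is as follows. For positive integers $r$ and $c$, let
\begin{equation}\label{eq-const}
p=(40rc^2)^{-2},\qquad\eta=\frac{p^r}{4c},\qquad K=\Bigl\lceil\frac{4c}{\eta}\Bigr\rceil.
\end{equation}
Let $F$ be a graph on a non-empty set $X$, and let $(T_u)_{u\in X}$ be pairwise disjoint $r$-element subsets of a finite set $\Omega$. Suppose that each edge $uv$ of $F$ has a \emph{label} in $\Omega\setminus(T_u\cup T_v)$. A set $Y\subseteq X$ is \emph{good} for $Z\subseteq\Omega$ if
\begin{itemize}
\item $|Y|\ge\eta|X|$ and $T_u\cap Z=\emptyset$ for every $u\in Y$, and
\item the graph on $Y$ formed by the edges with labels in $Z$ has independence number at most $|Y|/c$.
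\end{itemize}

\begin{lemma}\label{lem-avoid}
If $|X|\ge K\alpha(F)$, then at least one of the following holds.
\begin{itemize}
\item[(i)] Some set $Y$ is good for some set $Z$ with $|Z|\le|Y|/c$.
\item[(ii)] If $Z$ omits each element of $\Omega$ independently with probability $p$, then with probability at least $1/2$, some set is good for $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu=p^r|X|\ge16$ and $t=\lceil\mu/(12rc^2)\rceil$. The \emph{support} of an edge $uv$ consists of its label and of $T_u\cup T_v$, so it has $2r+1$ elements. For each $2t$-element set $J\subseteq X$ that spans $t$ edges with pairwise disjoint supports, fix $t$ such edges, and let $W_J$ be the union of their supports.

Let $Z$ be random as in (ii). The probability that $Z$ misses some $W_J$ is at most
$$\binom{|X|}{2t}p^{(2r+1)t}\le\Bigl(\frac{\ee\mu}{2t}\Bigr)^{2t}p^t\le\bigl((6\ee rc^2)^2p\bigr)^t\le\frac14.$$
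The size of $X_Z=\{u:T_u\cap Z=\emptyset\}$ is binomial with mean $\mu$, so it is below $\mu/2$ with probability at most $4/\mu\le1/4$. Thus, if (ii) fails, we can fix $Z$ that meets every $W_J$, has $|X_Z|\ge\mu/2$, and has no good set. Then there is $I\subseteq X_Z$ with $|I|>\mu/(2c)$ such that no edge of $F[I]$ has its label in $Z$.

The supports of all edges of $F[I]$ miss $Z$, and so no $t$ of them are pairwise disjoint. Let $Z'$ be the union of a maximal family of pairwise disjoint ones. Then
$$|Z'|\le3r(t-1)\le\frac{\mu}{4c^2}\le\frac{|I|}{2c}.$$
Let $Y=\{u\in I:T_u\cap Z'=\emptyset\}$. We have $|Y|\ge|I|/2\ge\eta|X|$ and $|Z'|\le|Y|/c$. By maximality, every edge of $F[Y]$ has its label in $Z'$. Since $\alpha(F)\le|X|/K\le|Y|/c$, the set $Y$ is good for $Z'$, and (i) holds.
\end{proof}

To find a frame, we run a greedy algorithm along a degeneracy ordering, in the spirit of Dvořák~\cite{dv13}. However, a vertex enters $D$ only after $m$ of its neighbors have been selected.

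\begin{lemma}\label{lem-frame}
For all positive integers $d$ and $c$, there is $C$ such that every $d$-degenerate graph $G$ with $\gamma(G)\ge C\alpha_2(G)$ has a $(c,d)$-frame.
\end{lemma}
\begin{proof}
Let $r=4d(d+1)$, and define $p,\eta,K$ by~\eqref{eq-const}. Let $m=\lceil8cd/\eta\rceil$, $\chi=r(m+d)+1$, and $C=8\chi K$.

Order $V(G)$ so that each vertex has at most $d$ later neighbors. Start with $B=D=\emptyset$ and process the vertices in this order. If the current vertex is in $N[D]$, skip it. Otherwise add it to $B$, and add to $D$ each of its later neighbors that now has $m$ neighbors in $B$. At the end, $B$ and $D$ are disjoint, $|D|\le d|B|/m$, and $B\cup D$ is dominating. Hence $|B|\ge\gamma(G)/2$. No neighbor of a vertex is added to $B$ after that vertex enters $D$. Consequently, each vertex has at most $m+d$ neighbors in $B$.

Let $Q$ consist of the vertices of $B$ and their later neighbors. Then $D\subseteq Q$ and $|Q|\le(d+1)|B|$. Consider a vertex $e\notin Q$. It was skipped, so it has a neighbor $f(e)$ that was already in $D$ when $e$ was processed. All neighbors of $e$ in $B$ come after $e$. Therefore,
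\begin{equation}\label{eq-key}
\text{$e$ has at most $d$ neighbors in $B$, and none of them is adjacent to $f(e)$.}
\end{equation}

The graph $G[Q]$ has at most $d(d+1)|B|$ edges. So the set $B_0$ of vertices of $B$ with at most $r$ neighbors in $Q$ has size at least $|B|/2$. Say that two vertices of $B_0$ \emph{conflict} if they are adjacent or have a common neighbor in $Q$. Each vertex conflicts with at most $r(m+d)$ others, so $B_0$ can be partitioned into $\chi$ conflict-free classes. Let $X_1,\dots,X_h$ be the classes of size at least $|B|/(4\chi)$. Together they have at least $|B|/4$ vertices.

Let $F_i=F(X_i,V(G)\setminus Q)$. Its independent sets are $2$-independent in $G$, so
$$|X_i|\ge\gamma(G)/(8\chi)\ge K\alpha_2(G)\ge K\alpha(F_i).$$
For $u\in B_0$, let $T_u$ be $N(u)\cap D$, padded to size $r$ by new elements private to $u$. Let $\Omega$ consist of $D$ and all these new elements. Within each $X_i$, the sets $T_u$ are pairwise disjoint. Label each edge $uv$ of $F_i$ by $f(e)$, for some common neighbor $e\notin Q$ of $u$ and $v$. By~\eqref{eq-key}, this label is not in $T_u\cup T_v$. Thus Lemma~\ref{lem-avoid} applies to each $F_i$.

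If outcome (i) holds for some $F_i$, take the sets $Y$ and $Z$ that it provides. Otherwise, use the same random set $Z$ for all the graphs $F_i$. Choose a good set in each $X_i$ that has one, and let $Y$ be their union. Then $\Ex|Y|\ge\eta|B|/8$, so we can fix $Z$ such that $|Y|\ge\eta|B|/8\ge c|D|$.

In both cases, let $E=\{e\notin Q:f(e)\in Z\}$. The set $Y$ is a disjoint union of good sets, and so $\alpha(F(Y,E))\le|Y|/c$ and no vertex of $Y$ has a neighbor in $Z\cap D$. Hence $(Y,E,Z\cap D)$ is a $(c,d)$-frame.
\end{proof}

It remains to get rid of the other unwanted edges.

\begin{lemma}\label{lem-clean}
For all integers $d\ge2$ and $s\ge1$, there is an integer $c$ such that every $d$-degenerate graph $G$ with a $(c,d)$-frame has an induced multicascade of slope at least $s$.
\end{lemma}
\begin{proof}
Let $j\ge3$ and $c\ge 1$ be integers, and define $\eta,K$ by~\eqref{eq-const} with $r=1$. We first show that a $(K,j)$-frame $(B,E,D)$ yields a $(c,j-1)$-frame.

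Let $\Omega=B\cup\{*\}$ and $T_u=\{u\}$. For each edge $uv$ of $F(B,E)$, fix a common neighbor $e_{uv}\in E$. Label $uv$ by a third neighbor of $e_{uv}$ in $B$ if there is one, and by $*$ otherwise. Either outcome of Lemma~\ref{lem-avoid} gives a set $Y\subseteq B$ that is good for some $Z$. Let $E'$ consist of the vertices of $E$ with at most $j-1$ neighbors in $Y$. If the label of $uv$ is in $Z$, then $e_{uv}\in E'$, since $Y\cap Z=\emptyset$. Also $|D|\le|B|/K\le|Y|/c$. Thus $(Y,E',D)$ is a $(c,j-1)$-frame.

By iterating this, we may assume that $G$ has a $(c,2)$-frame $(B,E,D)$ with $c=(d+1)s^h$, where $h=(d+1)^2$. Color $G$ properly with $d+1$ colors, and let $B_0$ be a largest color class within $B$. Choose a neighbor in $D$ for each $e\in E$. Partition $E$ into $E_1,\dots,E_h$ according to the colors of $e$ and of this neighbor.

For $i=1,\dots,h$, let $B_i$ be a largest independent set of $F(B_{i-1},E_i)$. The set $B_h$ is independent in $F(B,E)$, so $|B_h|\le|B|/c\le|B_0|/s^h$. Hence there is a first index $i$ with $|B_i|\le|B_{i-1}|/s$, and for it $|B_{i-1}|\ge|B_0|/s^{h-1}\ge s|D|$. Take $B_{i-1}$, the vertices of $E_i$ with two neighbors in $B_{i-1}$, and their chosen neighbors in $D$. Each of these three sets is independent. Together they induce a multicascade of slope at least $s$.
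\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-her}]
One implication is Observation~\ref{obs-casc}. For the other, the graphs of a hereditary class of bounded average degree are $d$-degenerate for some fixed $d\ge2$. If the ratio is unbounded, then by Lemmas~\ref{lem-frame} and~\ref{lem-clean} the class contains multicascades of arbitrarily large slope.
\end{proof}

\section{Graphs with large ratio and small slope}\label{sec-ex}

We begin by showing that Theorem~\ref{thm-her} needs multicascades.

\begin{observation}\label{obs-multi}
For every $n\ge2$, there is a $4$-degenerate multicascade of slope $n$ in which every induced cascade has slope at most $9$.
\end{observation}
\begin{proof}
Take vertices $b_{h,i}$ and $d_i$ for $h,i\in\{1,\dots,n\}$. For each $h$ and each pair $i<j$, add a vertex $e_{h,ij}$ adjacent to $b_{h,i}$, $b_{h,j}$, $d_i$, and $d_j$. This is a $4$-degenerate multicascade of slope $n$.

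Let $(B,E,D)$ be an induced cascade with foundation $F$, and let $a=\max(\alpha(F),|D|)$. The vertices $e_{h,ij}$ in $B$ have degree at most four in $F$, so there are at most $5a$ of them. An edge $b_{h,i}b_{h,j}$ of $F$ requires exactly one of $d_i,d_j$ to lie in $D$. Thus the vertices $b_{h,i}$ in $B$ induce a bipartite subgraph of $F$, and there are at most $2a$ of them. An edge $d_id_j$ of $F$ requires some $b_{h,i}$ or $b_{h,j}$ to lie in $D$. Such edges therefore have a vertex cover of size at most $|D|$, and $B$ contains at most $2a$ vertices $d_i$. In total, $|B|\le9a$.
\end{proof}

The cubic lower bound is built from projective planes.

\begin{proof}[Proof of Theorem~\ref{thm-cubic}]
Let $P=\FF_q\times(\FF_q\cup\{\infty\})\times\FF_q$ be the set of \emph{points}. The \emph{color} of a point is its second coordinate. Let $U$ be a disjoint, linearly ordered copy of $\FF_q^3$. With $u=(g,x,y)\in U$ we associate the \emph{line}
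$$\ell(u)=\{(g,i,xi+y):i\in\FF_q\}\cup\{(g,\infty,x)\}.$$
Each line has one point of each color, each point lies on $q$ lines, and any two lines with the same $g$ intersect. We construct $G$ from $P\cup U$ as follows.
\begin{itemize}
\item Join two points of the same color if they agree in the first or the third coordinate.
\item For all $u<v$ in $U$, add a vertex $m_{uv}$ adjacent to $u$, to $v$, and to all points of $\ell(u)$. Its \emph{group} is the first coordinate of $u$. Let $M$ be the set of these vertices.
\item For any two points of different colors, and for any two vertices of $M$ in different groups, add a new common neighbor. Let $T$ be the set of these vertices.
\item Add a vertex $z$ adjacent to all of $T$.
\end{itemize}
In each of the sets $P$, $U$, $M$, and $T\cup\{z\}$, any two vertices are at distance at most two in $G$. So $\alpha_2(G)\le4$. No vertex dominates three vertices of $U$, so $\gamma(G)\ge q^3/2$.

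Let $(B,E,D)$ be a cascade in $G$ with foundation $F$, and let $a=\max(\alpha(F),|D|)$. Every vertex has at most $3q$ neighbors in $P\cup U$. Hence at most $3qa$ vertices of $E$ lie in $P\cup U$. Apart from the edges represented by these, every edge of $F[B\cap P]$ joins different colors, and every edge of $F[B\cap M]$ joins different groups. Therefore
$$|B\cap P|\le3qa+(q+1)a\qquad\text{and}\qquad|B\cap M|\le3qa+qa.$$
An edge $uv$ of $F[B\cap U]$ with $u<v$ is represented by $m_{uv}$, whose neighbor in $D$ is a point of $\ell(u)$ or a vertex of $T$. Each vertex of $D$ arises in this way for at most $q$ vertices $u$. So $F[B\cap U]$ has a vertex cover of size at most $qa$, and $|B\cap U|\le(q+1)a$. Finally, the vertices of $T$ have degree three, so $|B\cap(T\cup\{z\})|\le4a+1\le5a$. In total, $|B|\le(9q+7)a$.
\end{proof}

For Theorem~\ref{thm-counter}, we need a version of the result of Dvořák, Ossona de Mendez, and Wu~\cite{dow} with two additional properties. The proof follows theirs, which uses the random graphs of Pyber, Rödl, and Szemerédi~\cite{prs}.

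\begin{lemma}\label{lem-prs}
For all integers $k\ge1$ and $g\ge3$, there is a graph $P$ of girth greater than $g$ and a map $\pi:V(P)\to\{1,\dots,k\}$ such that
\begin{itemize}
\item every vertex has a neighbor in each of the $k$ fibers of $\pi$, and
\item every graph $F$ whose $1$-subdivision is a subgraph of $P$ has $\alpha(F)\ge|V(F)|/26$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q$ be a large multiple of $k$, let $q_j=q^{6^{j-1}}$, and let $N=q_k^{3g}$. Take disjoint sets $A_1,\dots,A_k$ of size $N/k$, with union $A$, and further disjoint sets $C_1,\dots,C_k$ with $|C_j|=N/q_j$. Put $C_j=\emptyset$ for $j>k$, and $W_j=A\cup C_1\cup\dots\cup C_j$. Join each vertex of $A$ to one uniformly random vertex in each of $C_1,\dots,C_k$, independently. There are at most $2N$ vertices, and any $h$ given edges within $W_j$ are all present with probability at most $(q_j/N)^h$. As $q\to\infty$, the following hold with probability tending to one.
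\begin{itemize}
\item[(a)] Every vertex outside $A$ has at least two neighbors in each $A_i$. This follows from Chernoff's bound, since the mean is at least $q/k$ and $N$ is polynomial in $q$.
\item[(b)] No subgraph with at most $2g+1$ vertices has more edges than vertices. The expected number of such subgraphs is $O_g(q_k^{2g+2}/N)$.
\item[(c)] For $1\le j\le k$ and $1\le t\le N/q_j^5$, no $3t$ vertices of $W_j$ span $4t$ or more edges. For given $j$ and $t$, this fails with probability at most
$$\binom{2N}{3t}\binom{5t^2}{4t}\Bigl(\frac{q_j}N\Bigr)^{4t}\le\Bigl(O\Bigl(\frac{tq_j^4}{N}\Bigr)\Bigr)^t\le\bigl(O(1/q)\bigr)^t.$$
\end{itemize}
Fix such a graph. Choose one vertex of $A$ on each cycle of length at most $g$, and delete all chosen vertices to obtain $P$. No vertex loses two neighbors, since otherwise this vertex and the two corresponding cycles would violate (b). So by (a), the map $\pi$ with value $i$ on $A_i\cup C_i$ has the first property.

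Let $F$ be a $t$-vertex graph whose $1$-subdivision is a subgraph of $P$. Let $j\le k$ be the largest index with $t\le N/q_j^5$, or $j=0$ if there is none. The set $C'=\bigcup_{i\ge j+2}C_i$ is empty or has size at most $kN/q_{j+1}^6<kt/q\le t/6$. No two vertices of $C_{j+1}$ have a common neighbor, so we may assume that $F$ has at most $t/3$ vertices in $C_{j+1}$. Thus $F$ has at least $t/2$ vertices in $W_j$.

We count the edges of $F$ among these vertices. At most $t/6$ have their subdividing vertex in $C'$. Those with subdividing vertex in $C_{j+1}$ form a matching. Fewer than $2t$ have their subdividing vertex in $W_j$, by (c), or trivially if $j=0$. So there are at most $3t$ such edges, and Lemma~\ref{lem-turan} gives $\alpha(F)\ge t/26$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $G_0$ be a single vertex, forming \emph{level} $0$. Given $G_{i-1}$ with $n_{i-1}$ vertices, take a disjoint graph $P_i$ from Lemma~\ref{lem-prs} with $k=n_{i-1}$ and $g=12n_{i-1}$. Regard its map $\pi$ as a map to $V(G_{i-1})$. Form $G_i$ from $G_{i-1}$, $P_i$, and a new vertex $z_i$ by joining each $v\in V(P_i)$ to $\pi(v)$ and to $z_i$. We call these two vertices the \emph{parents} of $v$. Level $i$ is $V(P_i)\cup\{z_i\}$. Our class consists of all induced subgraphs of the graphs $G_h$.

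By induction and the first property in Lemma~\ref{lem-prs}, $G_h$ has diameter at most two. So $\alpha_2(G_h)=1$. Suppose that $t$ vertices dominate $G_h$. A vertex outside level $i$ has neighbors in at most one fiber of $P_i$, and $P_i$ has $n_{i-1}\ge i$ fibers. Thus the dominating set meets every level $i$ with $t<i\le h$, and $\gamma(G_h)\ge h/2$.

Suppose that $G_h$ contains $K_{4,4}$, and let $i$ be the highest level that this subgraph meets. Each vertex of level $i$ has at most one neighbor in lower levels. So both sides of the $K_{4,4}$ have at least three vertices in level $i$. This gives a $4$-cycle in $P_i$, which is impossible.

It remains to bound the slope of an induced multicascade $(B,E,D)$ in $G_h$. Let $F$ be its foundation and let $n=|B|$. We may assume that $|D|\le n$. Call $e\in E$ \emph{exceptional} if it is a parent of a vertex of $B\cup D$, and \emph{ordinary} otherwise. At most $4n$ vertices are exceptional.

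An ordinary vertex $e$ lies in some $P_i$, and each of its at least three neighbors in $B\cup D$ is a parent of $e$ or lies in $P_i$. So $B\cup D$ meets $P_i$. As $B\cup D$ is independent in $G_h$, it does not contain $z_i$. We conclude that
\begin{equation}\label{eq-ord}
\text{all neighbors of $e$ in $B\cup D$, except possibly $\pi(e)$, lie in $P_i$.}
\end{equation}

Let $j$ be the least index with $|B\cap V(G_j)|\ge n/3$. Suppose first that level $j$ contains at least $n/3$ vertices of $B$. By~\eqref{eq-ord}, an ordinary vertex adjacent to two of them lies in $P_j$, as do these two neighbors. By Lemma~\ref{lem-prs}, some set of at least $n/78$ vertices of $B$ spans only edges of $F$ represented by exceptional vertices. Lemma~\ref{lem-turan} gives $\alpha(F)\ge n/48750$.

Otherwise, $B'=B\setminus V(G_j)$ has at least $n/3$ vertices. An ordinary vertex representing an edge of $F[B']$ lies in some $P_i$ with $i>j$, and by~\eqref{eq-ord} it has two neighbors in $(B\cup D)\cap V(P_i)$. Join two such neighbors by an auxiliary edge. A cycle of auxiliary edges, including a pair of parallel ones, would give a cycle of length at most $2|B\cup D|\le4n\le12n_j$ in some $P_i$ with $i>j$. The girth of $P_i$ excludes this, so there are fewer than $2n$ auxiliary edges. Hence $F[B']$ has at most $6n$ edges, and $\alpha(F)\ge n/111$ by Lemma~\ref{lem-turan}.

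In both cases, the slope is at most $48750$.
\end{proof}

\end{document}
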